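\documentclass{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nm}{Nm}
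\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{The sheaf of crepant resolutions is always constructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $X$ be a normal complex analytic variety whose canonical divisor is locally $\bQ$-Cartier. Kaplan and Schedler proved that the sheaf of locally projective (partial) crepant resolutions of $X$ is constructible when $X$ is locally a product along the strata of a stratification and the slices have suitable minimal models. We prove constructibility for every $X$. We also prove it for the sheaf of all crepant resolutions, projective or not. For this we show that, locally on $X$, a single smooth space parametrizes the germs of all crepant resolutions of all open subsets.

One cannot use an arbitrary Whitney stratification. We construct a terminal eightfold, Whitney equisingular along its singular line, which has a projective crepant resolution near every point of the line but one, and no crepant resolution near that point.
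\end{abstract}

\section{Introduction}

Let $X$ be a normal complex analytic variety whose canonical divisor is locally $\bQ$-Cartier. A \emph{partial crepant resolution} of an open set $U\subseteq X$ is a proper bimeromorphic map $\rho:Y\to U$ with $Y$ normal and $K_Y=\rho^*K_U$. It is a \emph{crepant resolution} if $Y$ is smooth. An isomorphism over $U$ between two such maps is unique, so their isomorphism classes form a sheaf of sets. We study three of its subsheaves.

\begin{defn}
Let $\cC(U)$ be the set of isomorphism classes of all crepant resolutions of $U$, and $\cR^s(U)$ the subset of those that are projective locally over $U$. Let $\cR(U)$ be the set of isomorphism classes of locally projective partial crepant resolutions that are locally dominated by projective terminal ones.
\end{defn}

Kaplan and Schedler introduced $\cR^s$ and $\cR$, and proved them constructible under two hypotheses \cite[Theorem 1.5 and Section 3.1]{KS23}. The first is that $X$ has a stratification such that, near each point, $X$ is biholomorphic to the product of the stratum with a slice. The second, their condition $(*)$, is that the slice has a projective, analytically locally $\bQ$-factorial terminalization with $H^1(\cO)=0$. The first hypothesis holds for symplectic singularities. In general it is a strong restriction, because it forbids moduli. Local projectivity is also a restriction.

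\begin{exam}
Let $X=\{x_0^3+x_1^3+x_2^3+x_3^3+tx_0x_1x_2=0,\ t^3\neq-27\}\subset\bC^5$. Blowing up the $t$-axis gives a crepant resolution. The tangent cone at $(0,t)$ determines a cubic surface, whose moduli vary with $t$. So $X$ is not locally a product along any stratification.
\end{exam}

\begin{exam}
Each unimodular triangulation of a lattice polygon gives a crepant resolution of the corresponding affine toric threefold. It is locally projective only if the triangulation is regular. Thus $\cC\neq\cR^s$ already in dimension three.
\end{exam}

Our main result removes both hypotheses and, for smooth resolutions, projectivity as well.

\begin{thm}\label{t:main}
Every $X$ has a stratification for which $\cR^s$, $\cR$ and $\cC$ are constructible, with finite stalks. If $X$ is algebraic, the stratification can be chosen finite and algebraic. Moreover, the three sheaves are locally constant on every submanifold along which $X$ is locally a product.
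\end{thm}

The last sentence recovers the theorem of Kaplan and Schedler, without $(*)$. Their classification by gluing \cite[Corollary 1.8]{KS23} now applies to every variety.

\begin{cor}\label{c:main}
The points of $X$ with no neighborhood admitting a crepant resolution form a closed analytic subset. For a sufficiently fine stratification $\{S_i\}$ with basepoints $s_i\in S_i$, the crepant resolutions of $X$ correspond bijectively to the collections of germs in $\cC_{s_i}$ that are compatible with transport along exit paths between basepoints. The same holds for $\cR^s$ and $\cR$.
\end{cor}

It is natural to hope for more, namely that every Whitney stratification works in Theorem \ref{t:main}. This is false for both $\cR^s$ and $\cC$. Even the existence of a local crepant resolution can change along a Whitney stratum.

\begin{thm}\label{t:whitney}
There is an eight-dimensional affine variety $X$ with Gorenstein terminal singularities, whose singular locus is a line $S\cong\bC$, such that:
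\begin{itemize}
\item[(1)] $\{X\setminus S,S\}$ is a Whitney stratification;
\item[(2)] at each point of $S\setminus\{0\}$ there is exactly one germ of a crepant resolution, and it is projective;
\item[(3)] no neighborhood of $0\in S$ has a crepant resolution, projective or not.
\end{itemize}
\end{thm}

Here $X$ is the family of affine cones over a smooth family of Fano sixfolds. So a simultaneous resolution along the stratum does not suffice either.

For $\cR^s$ and $\cR$, the proof of Theorem \ref{t:main} uses finite generation of adjoint rings \cite{BCHM10,LM22}. It is a local counterpart of the generic constancy of Mori chambers in families of Fano type; see \cite{CLZ25} and the references there.

For $\cC$ there is no ample class, and we use no minimal model theory. We show instead that the germs of crepant resolutions are finitely determined, to a uniform order, once they are lifted to an auxiliary cone. It follows that, locally on $X$, every crepant resolution is a quotient of an open subset of one fixed smooth space (Proposition \ref{p:atlas}). The main new estimate is Lemma \ref{l:norm}.

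\begin{rem}
We leave two questions open. We do not treat partial resolutions that are neither smooth nor locally projective. We also do not know whether $\cR$ is constructible for every Whitney stratification. The latter is related to the jumping of Mori chambers in Fano families studied in \cite{Tot12}.
\end{rem}

Section \ref{s:strat} reduces constructibility to a statement at the generic point of a subvariety. Section \ref{s:main} proves Theorem \ref{t:main} and Corollary \ref{c:main}. Section \ref{s:ex} constructs the example of Theorem \ref{t:whitney}.

\subsection{Conventions}

Stratifications are locally finite, and their strata are smooth, connected and Zariski locally closed. A sheaf is constructible if it is locally constant on each stratum; its stalks may be empty. We write $X^{\sm}$ and $X^{\sing}$ for the smooth and singular loci. For a space $Z$ over $X$ and $U\subseteq X$, we write $Z_U$ for the preimage of $U$. The order of vanishing of a power series is $\ord$, and $\fm$ is the maximal ideal of a power series ring.

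\section{Stratifications from generic constancy}\label{s:strat}

We treat the algebraic and analytic cases together. Let $D\subset\bC^a$ be a closed polydisc, and let $\Lambda=\cO(D)$ be the ring of functions holomorphic near $D$. It is regular and excellent. The algebraic case is $a=0$, where $\Lambda=\bC$.

By a \emph{scheme} we mean a quasi-projective $\Lambda$-scheme. It has an analytification over every small neighborhood of $D$. We use the following standard facts; see \cite{Bin76} and \cite[Appendices B and C]{AT19} for the foundations.
\begin{itemize}
\item[(G1)] Analytic points over $D$ are closed points of the scheme, with the same completed local rings. GAGA holds for projective morphisms.
\item[(G2)] Analytification commutes with images and closures of constructible sets. A scheme whose analytification is empty over some neighborhood of $D$ is empty.
\item[(G3)] For an irreducible scheme, all analytic points over $D$ lie in one connected component of the analytification. (Apply GAGA to the normalization of a projective closure.)
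\item[(G4)] For a projective morphism to an integral scheme, the higher direct images of $\bZ$ are locally constant over a dense Zariski open set. (Use resolution, generic smoothness and Ehresmann's theorem.)
\end{itemize}
Unless we say ``generic'' or ``Zariski'', points and open subsets of a scheme refer to its analytification over the interior of $D$.

Call a scheme $X$ \emph{standard} if it is integral, normal and affine, has canonical singularities, and $\cO(rK_X)$ has a generator $\omega$ for some $r\geq1$. A connected affine scheme \'etale over a standard one is standard. Let $\cF$ be one of $\cR^s,\cR,\cC$.

\begin{defn}
Let $S\subseteq X$ be an irreducible closed subscheme. A \emph{finite list for $\cF$ along $S$} consists of an \'etale map $X'\to X$, an irreducible component $S'$ of the preimage of $S$, and finitely many sections $a_i\in\cF(X_i)$ on Zariski open sets $X_i\subseteq X'$, such that:
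\begin{itemize}
\item[(1)] every germ of $\cF$ at a point of $S'$ is a germ of some $a_i$;
\item[(2)] for all $i,j$, the set where $a_i$ and $a_j$ have the same germ is Zariski open.
\end{itemize}
\end{defn}

\begin{prop}\label{p:criterion}
Suppose that $\cF$ has a finite list along every irreducible closed subscheme of every standard scheme. Then $\cF$ is constructible with finite stalks on every variety $X$ as in the introduction. If $X$ is algebraic, the stratification can be chosen finite and algebraic.
\end{prop}

\begin{proof}
First let $X$ be a normal scheme with $K_X$ $\bQ$-Cartier, and let $S\subseteq X$ be irreducible and closed. We claim that $\cF$ is locally constant and finite on a dense Zariski open subset of $S$.

If $X$ is not canonical at the generic point of $S$, all stalks along $S$ are empty. Otherwise, shrink $X$ so that it is standard, and take a finite list. Among the $X_i$ and the sets in (2), consider those that meet the scheme $S'$, and intersect them with $S'$. On the result $\cF$ is constant and finite. Its image is Zariski open and dense in $S$, which proves the claim.

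Noetherian induction now gives a finite stratification of the scheme $X$. This settles the algebraic case. It settles the analytic case locally, since an analytic variety is locally the analytification of a closed subscheme of $\Spec\Lambda$.

To globalize, let $Z\subseteq X$ be closed and analytic. Let $Z'$ be the set of points where $Z$ is singular or $\cF|_Z$ is not locally constant. Locally, choose a Whitney stratification of $Z$ for which $\cF|_Z$ is constructible. By Thom's isotopy lemma, $Z$ is locally the topological product of a ball in a stratum with a slice. The sheaf is constant along the balls, so it is pulled back from the slice. Hence the set where it is not locally constant is a closed union of non-open strata. So $Z'$ is analytic and nowhere dense in $Z$, and the chain $X\supset X'\supset X''\supset\cdots$ gives a global stratification.
\end{proof}

\section{Constructibility}\label{s:main}

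In the first three subsections, $X$ is a standard scheme whose analytification has dimension $n\geq1$, and $S\subseteq X$ is irreducible and closed. We construct finite lists for the three sheaves.

\subsection{Locally projective resolutions: adjoint rings}

We use two results of Lyu and Murayama, due to \cite{BCHM10} when $a=0$. First, let $W\to X$ be a projective resolution and let $(W,\Delta_j)$ be finitely many klt pairs with rational coefficients. Then
\[
\bigoplus_{(m_j)}H^0\Big(W,\Big\lfloor\sum_j m_j(K_W+\Delta_j)\Big\rfloor\Big),\qquad m_j\in\bN,
\]
is a finitely generated $\cO(X)$-algebra \cite[Theorem B]{LM22}. The bigness hypothesis there is automatic for a birational map. Second, a scheme with canonical singularities has a projective crepant terminal model, obtained by running the minimal model program of \cite[Theorem A]{LM22} on a resolution. So the domination condition in the definition of $\cR$ holds for every projective crepant model of $X$.

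\begin{prop}\label{p:proj}
The sheaves $\cR$ and $\cR^s$ have finite lists along $S$.
\end{prop}

\begin{proof}
Let $\sigma:W\to X$ be a projective resolution and put $E=K_W-\sigma^*K_X\geq0$. Canonical singularities are rational. So the exponential sequence identifies the analytic sheaf $R^1\sigma_*\cO^\times$ with $\cH=R^2\sigma_*\bZ$. By (G4) we may shrink $X$ so that $\cH|_S$ is locally constant. If $S$ now has no points there is nothing to prove, so pick $s\in S$.

The group $\cH_s=H^2(\sigma^{-1}(s),\bZ)$ is generated by finitely many analytic line bundles. By Grothendieck's existence theorem they give line bundles on $W\otimes\widehat\cO_{X,s}$. By Artin approximation for excellent rings \cite{Pop86}, there are line bundles over an \'etale neighborhood of $s$ with the same restrictions to $\sigma^{-1}(s)$. Replace $X$ by this neighborhood, and $S$ by the component of its preimage through $s$. By (G3), these bundles generate $\cH$ at every point of $S$.

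Since $\sigma$ is birational and $X$ is affine, these bundles and their inverses are represented by effective divisors $B_1,\dots,B_k$. Choose a multiple $q$ of $r$ such that every $(W,B_j/q)$ is klt. Then the ring
\[
C=\bigoplus_{m\in\bN^k}C_m,\qquad C_m=H^0\Big(W,\sum_j m_j(qE+B_j)\Big),
\]
is finitely generated. Each $Z_m=\Proj\bigoplus_{i\geq0}C_{im}$ is normal, and projective and birational over $X$. There are only finitely many $Z_m$ up to isomorphism over $X$. Indeed, let $c_1,c_2,\dots$ be a finite set of homogeneous generators. Then $Z_m$ is the good quotient of the set of $z\in\Spec C$ for which $m$ lies in the cone spanned by $\{\deg c_i: c_i(z)\neq0\}$, and there are finitely many such sets.

Now let $\rho:Z\to U$ represent a germ of $\cR$ at a point of $S$, and let $A$ be a $\rho$-ample Cartier divisor. Let $A_W$ be the divisor obtained by pulling $A$ back to a common resolution and pushing it forward to $W_U$. Every prime divisor of $Z$ has discrepancy zero. It therefore appears on $W_U$, and it is not a component of $E$. Hence
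\[
\sigma_*\cO(iA_W+jqE)=\rho_*\cO(iA)\qquad(i,j\geq0).
\]
After shrinking $U$ we have $A_W\sim\sum m_jB_j$ with $m\in\bN^k$. Thus $Z\cong(Z_m)_U$.

The set over which $Z_m$ is crepant is Zariski open, as is the set over which it is crepant and smooth. So is the set over which $Z_m\dashrightarrow Z_{m'}$ is an isomorphism. Restricting the $Z_m$ to the first two sets gives the lists.
\end{proof}

\subsection{Maps that are \'etale in codimension one}

This subsection does not involve crepancy. Let $H$ be an integral affine scheme whose analytification has dimension $l\geq2$. Present it by equations $F=(F_1,F_2,\dots)$ in coordinates $y_1,\dots,y_M$, of which the first $a$ are those of $D$.

\begin{defn}
A \emph{chart} of $H$ is a holomorphic germ $\phi:(\bC^l,0)\to H$ that is a local biholomorphism outside an analytic subset of codimension at least two.
\end{defn}

Fix two general linear combinations $f,g$ of the $(M-l)$-minors of $dF$. They vanish on $H^{\sing}$. By Bertini's theorem, $f=0$ and $f=g=0$ define submanifolds of $H^{\sm}$ of codimension one and two. So for every chart, $\phi^*f$ is reduced and is coprime to $\phi^*g$.

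\begin{prop}\label{p:lift}
For every $d$ there is a regular scheme $V\to H$ to which every chart with $\ord\phi^*f\leq d$ lifts.
\end{prop}

We begin with two identities. On the affine scheme $\{f\neq0\}$ the matrix $dF$ has constant rank. Clearing denominators in a generalized inverse gives $e\geq1$ and a matrix $Q_f$ over $\cO(H)$ with $dF\,Q_f\,dF=f^e\,dF$. The columns of $f^e-Q_f\,dF$ are then vector fields tangent to $H$. By Hartogs' theorem they lift to any chart. Omitting $\phi^*$ from the notation, we obtain a holomorphic matrix $B_f$ on $(\bC^l,0)$ with
\begin{equation}\label{e:homotopy}
f^e=d\phi\,B_f+Q_f\,dF,\qquad B_f\,d\phi=f^e.
\end{equation}
The second identity follows from the first, because $dF\,d\phi=0$ and $d\phi$ is generically injective. The same identities hold for $g$, and we may use the same $e$.

Choose linear coordinates $(x,z)=(x,z_2,\dots,z_l)$ in which $\phi^*f=uP$, with $u$ a unit and $P$ a Weierstrass polynomial in $x$ of degree $\ord\phi^*f$. Let $\Nm(g)\in\bC\{z\}$ be the norm of $\phi^*g$ from $\bC\{z\}[x]/(P)$. The next lemma says that $\phi^*f$ and $\phi^*g$ cannot come arbitrarily close to having a common factor.

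\begin{lem}\label{l:norm}
For every $d$ there is $w$ such that $\ord\Nm(g)\leq w$ for all charts with $\ord\phi^*f\leq d$.
\end{lem}

\begin{proof}
We may assume that $\ord\phi^*f=d\geq1$. We record a finite amount of data along a line in the chart, and show that in a family of such data the value of $g$ at a zero of $f$ cannot tend to zero.

\emph{The parameter space.} Consider tuples consisting of numbers $x_1,\dots,x_d$, a covector $\lambda\in(\bC^l)^*$, and polynomials $\gamma,J,B$ in $x$ of degree less than $(e+2)d$. Their values are, respectively, vectors in $\bC^M$, $M\times l$ matrices, and $l\times M$ matrices. Put $\Pi=\prod_k(x-x_k)$, and let $\mathbf e_1$ be the first basis vector of $\bC^l$. Impose
\begin{gather}
F(\gamma)\equiv0,\qquad dF(\gamma)\,J\equiv0,\qquad BJ\equiv\Pi^e\pmod{\Pi^{e+2}},\label{e:Z1}\\
f(\gamma)=0,\qquad \gamma'=J\mathbf e_1,\qquad (dg\,J-g\lambda)\wedge df\,J=0\qquad\text{at }x=x_1.\label{e:Z2}
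\end{gather}
These tuples form an affine scheme $Z$ of finite type over $\cO(D^d)$, where the $k$th copy of $D$ records the first $a$ coordinates $b_{k1},\dots,b_{ka}$ of $\gamma(x_k)$. Indeed, $\Pi$ divides $\prod_k(\gamma_i-b_{ki})$. So in \eqref{e:Z1} we may replace $F$ and $dF$ by their remainders modulo $\prod_k(y_i-b_{ki})^{e+2}$, $1\leq i\leq a$. These remainders are polynomials with coefficients in $\cO(D^d)$.

Let $Z^\circ\subseteq Z$ be the Zariski open set where the $x_k$ are distinct, where $g(\gamma(x_k))\neq0$ and $J(x_k)$ is injective for every $k$, and where $df\,J\neq0$ at $x_1$. Put $\theta=g(\gamma(x_1))$.

\emph{The function $\theta$ is invertible on the closure of $Z^\circ$.} By (G2), it suffices to take a holomorphic disc in $Z$ with parameter $\epsilon$, lying in $Z^\circ$ for $\epsilon\neq0$, and to show $\theta(0)\neq0$. Here we work over a neighborhood of $D^d$. Write a dot for $\partial/\partial\epsilon$. Differentiating \eqref{e:Z1} gives $dF(\gamma)\dot\gamma\equiv0$ modulo $\Pi^{e+1}$.

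For $\epsilon\neq0$, the map $\gamma$ sends the finite scheme $\{\Pi^{e+1}=0\}$ to $H^{\sm}$, and the columns of $J$ are a basis of the pulled back tangent bundle. Hence, for some vector of polynomials $\eta$,
\[
\dot\gamma\equiv J\eta,\qquad B\dot\gamma\equiv\Pi^e\eta\pmod{\Pi^{e+1}}.
\]
Since $\Pi$ is monic, the second congruence shows that $\eta$ modulo $\Pi$ extends holomorphically to $\epsilon=0$. So $\tau=\eta(x_1)+\dot x_1\mathbf e_1$ is holomorphic at $0$.

The point $\gamma(x_1)$ moves with velocity $J(x_1)\tau$ and stays in $\{f=0\}$. Thus $df\,J\tau=0$. The last equation of \eqref{e:Z2} now gives
\[
\dot\theta=dg\,J\tau=\lambda(\tau)\,\theta .
\]
So $\dot\theta/\theta$ has no pole at $0$, and $\theta(0)\neq0$. Consequently $1/\theta$ is given on $Z^\circ$ by a polynomial over $\cO(D^d)$ in the entries of the tuple. Let $c$ be its degree.

\emph{The tuple of a chart.} Let $K$ be the field of Puiseux series in $s$ over an algebraic closure of $\bC(\zeta_3,\dots,\zeta_l)$. Setting $z_2=s$ and $z_j=s\zeta_j$ for $j\geq3$ embeds $\bC\{z\}$ in $K$ and preserves orders. The derivations $\partial_j=\partial/\partial z_j$ extend to $K$, where they lower orders by at most one.

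Let $x_1,\dots,x_d\in K$ be the roots of $P$. Let $\gamma,J,B$ be the remainders of $\phi$, $d\phi$ and $u^{-e}B_f$ modulo $P^{e+2}$. Each $(x_k,z)$ is a generic point of a component of $\{P=0\}$. At such a point $d\phi$ is injective, $\phi^*g\neq0$, and $d(\phi^*f)\neq0$. Put
\[
\theta=(\phi^*g)(x_1,z),\qquad\lambda=\sum_j\frac{\partial_j\theta}{\theta}\,dz_j .
\]
By the chain rule, $d(\phi^*g)=\theta\lambda$ on the kernel of $d(\phi^*f)$ at $(x_1,z)$. Together with \eqref{e:homotopy}, this shows that we have a $K$-point of $Z^\circ$.

At this point the entries of $\lambda$ have order at least $-1$. All other entries, and the elements of $\cO(D^d)$, have order at least $0$. Hence $\ord\theta\leq c$. Any root can be taken as $x_1$, so $\ord\Nm(g)\leq cd$.
\end{proof}

Newton iteration, as in \cite{Tou72}, turns this estimate into uniform finite determinacy.

\begin{lem}\label{l:determinacy}
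For every $d$ there is $m$ with the following property. Let $\phi$ be a chart with $\ord\phi^*f\leq d$, and let $\phi'$ be a formal map to $H$ with $\phi'\equiv\phi$ modulo $\fm^m$. Then $\phi'\circ\alpha=\phi$ for a formal automorphism $\alpha$ of $(\bC^l,0)$.
\end{lem}

\begin{proof}
Work in $R=\bC[[x,z]]$, and put $w'=e^2w$. For $\xi\in R$ we have
\begin{equation}\label{e:koszul}
g^e\xi\in(f^e)+\fm^k\quad\Longrightarrow\quad\xi\in(f^e)+\fm^{k-w'}.
\end{equation}
Indeed, in $R/(f^e)$ the element $g^e$ divides its norm $\Nm(g)^{e^2}$. The associated graded ring of $R/(f^e)$ is free over $\bC[z]$. So multiplication by this norm raises orders by at most $w'$.

Put $c=w'+2ed+1$ and $m=c+1$. Suppose that $\delta=\phi'-\phi$ has entries in $\fm^k$, with $k\geq m$. Since $F(\phi')=F(\phi)=0$, we have $dF\,\delta\equiv0$ modulo $\fm^{2k}$. By \eqref{e:homotopy},
\[
f^e\delta\equiv d\phi\,B_f\delta,\qquad g^e\delta\equiv d\phi\,B_g\delta\pmod{\fm^{2k}}.
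\]
Applying $B_f$ to the second congruence gives $g^eB_f\delta\equiv f^eB_g\delta$. By \eqref{e:koszul} there is a vector $\xi$ with $B_f\delta\equiv f^e\xi$ modulo $\fm^{2k-w'}$. Then $\ord\xi\geq k-ed\geq2$, and the first congruence gives $\ord(\delta-d\phi\,\xi)\geq2k-w'-ed$. By Taylor's formula,
\[
\phi'\circ(\mathrm{id}-\xi)\equiv\phi\pmod{\fm^{2k-c}}.
\]
As $2k-c>k$, we can iterate, and the composed substitutions converge.
\end{proof}

The last lemma uses ultraproducts in the manner of \cite{BDLD79}.

\begin{lem}\label{l:jets}
For every $m$ there is a regular affine scheme $V\to H$ such that every holomorphic germ $(\bC^l,0)\to H$ lifts to $V$ modulo $\fm^m$.
\end{lem}

\begin{proof}
Write $t=(t_1,\dots,t_l)$. We first show that every homomorphism $\cO(H)\to k[[t]]$, with $k$ a field, factors through a regular $\cO(H)$-algebra of finite type.

Write $\cO(H)=A/I$ with $A$ a polynomial ring over $\Lambda$. The completion of $A$ at the preimage of $(t)$ has the form $\kappa[[\xi_1,\dots,\xi_b]]$. In characteristic zero, the image of $\kappa$ lies in a coefficient field $k'$ of $k[[t]]$. So the homomorphism from $A$ factors as
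\[
A\longrightarrow k'[[\xi,t]]\longrightarrow k'[[t]]=k[[t]].
\]
The first map is regular. The kernel of the second contains $I$, and is generated by elements $h_j=\xi_j-\xi_j(t)$ that are linearly independent in $\fm/\fm^2$.

By Popescu's theorem \cite{Pop86}, $k'[[\xi,t]]$ is a filtered colimit of smooth $A$-algebras. In one of them, $A'$, the $h_j$ are defined and $IA'\subseteq(h_1,\dots,h_b)$. The $h_j$ are still independent in the cotangent space of $A'$ at the preimage of $\fm$. So $A'/(h_1,\dots,h_b)$ is regular near this prime, and inverting one element gives the required algebra.

Now suppose that the lemma fails. For each regular affine $V\to H$, the set $\Phi_V$ of germs that do not lift modulo $\fm^m$ is then nonempty. Since $\Phi_{V\sqcup V'}=\Phi_V\cap\Phi_{V'}$, some ultrafilter on the set of all germs contains every $\Phi_V$. Let $k$ be the corresponding ultrapower of $\bC$. The Taylor coefficients of the germs define a homomorphism $\cO(H)\to k[[t]]$, which factors through some regular $\cO(V)$.

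The ring $k[t]/\fm^m$ is the ultrapower of $\bC[t]/\fm^m$, and $\cO(V)$ is finitely presented over $\cO(H)$. So the germs that do lift to $V$ modulo $\fm^m$ form a member of the ultrafilter. This member is disjoint from $\Phi_V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lift}]
Take $m$ from Lemma \ref{l:determinacy} and $p:V\to H$ from Lemma \ref{l:jets}. Since $V$ is smooth, a lift of $\phi$ modulo $\fm^m$ extends to a formal map $\psi$ to $V$. Then $p\circ\psi\circ\alpha=\phi$ for a formal automorphism $\alpha$. By Artin's theorem \cite{Art68}, the existence of a formal lift implies that of a convergent one.
\end{proof}

\subsection{All crepant resolutions: a common atlas}

Let $p:V\to X$ be a regular scheme all of whose components dominate $X$. Since $X$ is canonical, $p^*\omega$ is a holomorphic section of $(\Omega^n_V)^{\otimes r}$. For a crepant resolution $Y\to U$, let $V(Y)\subseteq V_U$ be the set where the meromorphic map $V_U\dashrightarrow Y$ is holomorphic. Its complement is closed, analytic and nowhere dense.

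\begin{prop}\label{p:atlas}
One can choose $V$ so that $p^*\omega$ vanishes nowhere and $V(Y)\to Y$ is a surjective submersion for every crepant resolution $Y$ of every open subset of $X$.
\end{prop}

\begin{proof}
Choose an ideal $I$ whose blow-up $W\to X$ is regular, and let $H=\Spec\bigoplus_{k\geq0}I^kT^k$. Outside the zero set of $IT$, this is a $\bC^\times$-bundle over $W$.

Let $Y$ be a crepant resolution and $y\in Y$. Write $I\cO_{Y,y}=h\mathfrak a$, where $\mathfrak a$ vanishes in codimension at least two. For $\tau_0\in\bC^\times$, define
\[
\phi:(Y\times\bC^\times,(y,\tau_0))\to H,\qquad \phi^*(bT^k)=b\,\tau^k/h^k .
\]
Outside the zeros of $\mathfrak a$, the map $Y\dashrightarrow W$ is holomorphic. There it is a local biholomorphism, because $\omega$ is holomorphic on $W$ and nowhere zero on $Y$. So $\phi$ is a chart.

Write $f=\sum f_kT^k$, and fix $k$ with $f_k\neq0$. Fix $c>0$ such that $(X,c\operatorname{div}f_k)$ is log canonical. The blow-up of $y$ has log discrepancy $n$ over $X$, so $\ord_yf_k\leq n/c$. For general $\tau_0$ it follows that $\ord\phi^*f\leq n/c$. This bound is independent of $Y$ and $y$.

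Apply Proposition \ref{p:lift} and restrict to $\tau=\tau_0$. We get a regular scheme $p:V\to X$ such that every germ $(Y,y)\to X$ has a lift $\psi:(Y,y)\to(V,v)$. The component containing $v$ dominates $X$, and $p^*\omega$ is nonzero at $v$, because $\psi^*p^*\omega$ is nonzero at $y$. So we may discard the components that do not dominate $X$, and the zeros of $p^*\omega$. Every map $V(Y)\to Y$ is then a submersion.

On a dense open set, $p^*\omega$ is the $r$th power of a decomposable form with kernel $\ker dp$. As it vanishes nowhere, this kernel extends to a nonsingular foliation of codimension $n$ on $V$. The map $p$ is constant on its leaves. Thus near $v$ it factors through a submersion $q:(V,v)\to(\bC^n,0)$. Since $\psi^*p^*\omega$ is nonzero at $y$, the map $q\circ\psi$ is a local biholomorphism. Then $(q\circ\psi)^{-1}\circ q$ is a holomorphic map $(V,v)\to(Y,y)$ over $X$. So $v$ lies in $V(Y)$ and maps to $y$.
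\end{proof}

Fix such a $V$. It remains to see which open subsets of $V$ occur as $V(Y)$. We use a maximality argument of the kind known for good quotients \cite{BB98}.

Let $\Gamma\subseteq V\times_XV$ be the closure of the part lying over $X^{\sm}$. Let $N\subset\Gamma$ be the closed set where at least one projection $\Gamma\to V$ is not smooth. It is symmetric, and it lies over $X^{\sing}$. Call an open set $O\subseteq V_U$ \emph{separated} if it contains all points over $U\cap X^{\sm}$ and $(O\times O)\cap N=\emptyset$.

\begin{lem}\label{l:separated}
\begin{itemize}
\item[(1)] If $O$ is separated, then $\Gamma$ restricts to an equivalence relation on $O$, and the quotient $Y_O$ is a Hausdorff manifold. If $Y_O\to U$ is proper, it is a crepant resolution.
\item[(2)] If $O\subseteq O'$ are separated and $Y_O\to U$ is proper, then $Y_O=Y_{O'}$.
\item[(3)] For a crepant resolution $Y\to U$, the set $V(Y)$ is a maximal separated subset of $V_U$, with quotient $Y$.
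\end{itemize}
\end{lem}

\begin{proof}
(1) The relation $\Gamma_O=\Gamma\cap(O\times O)$ is reflexive and symmetric. The space $\Gamma_O\times_O\Gamma_O$ is smooth over $O$, so its part over $X^{\sm}$ is dense. This gives transitivity. By Godement's theorem \cite[Part II, Chapter III, \S12]{Ser92}, the quotient is a manifold and $O\to Y_O$ is a submersion. The quotient is Hausdorff because $\Gamma_O$ is closed. The map $Y_O\to U$ is an isomorphism over the smooth locus, whose preimage is dense. The form $\omega$ is holomorphic and nowhere zero on $Y_O$, because this holds on $O$.

(2) The manifold $Y_O$ is open and dense in $Y_{O'}$. It is also closed, since it is proper over $U$ and $Y_{O'}$ is Hausdorff.

(3) The fiber product $V(Y)\times_YV(Y)$ is smooth over $Y$, so its part over $X^{\sm}$ is dense. It therefore equals $\Gamma_{V(Y)}$. Hence $V(Y)$ is separated, with quotient $Y$. By (2), any larger separated set maps holomorphically to $Y$, so it equals $V(Y)$.
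\end{proof}

\begin{lem}\label{l:open}
Let $O\subseteq V$ be Zariski open and contain all points over $X^{\sm}$. Let $X(O)$ be the union of the open sets $U$ such that $O_U$ is separated, with quotient proper over $U$. Then $X(O)$ is Zariski open.
\end{lem}

\begin{proof}
By flattening \cite[Th\'eor\`eme 5.2.2]{RG71}, there is a blow-up $\widetilde X\to X$ such that the strict transform $\widetilde O\to\widetilde X$ is flat. Suppose that $O_U$ is separated, with quotient $Y$. We claim that $Y\to U$ is proper if and only if $\widetilde O_U\to\widetilde X_U$ is surjective.

If $Y\to U$ is proper, its strict transform $\widetilde Y$ surjects onto $\widetilde X_U$. Also $\widetilde O_U=O_U\times_Y\widetilde Y$ surjects onto $\widetilde Y$.

Conversely, suppose that the map is surjective. By flatness, the two maps from $\widetilde O_U\times_{\widetilde X}\widetilde O_U$ to $Y$ agree on a dense subset, so they agree everywhere. Flat maps are open, so $\widetilde O_U\to Y$ descends to a continuous map $\widetilde X_U\to Y$. This map is proper with dense image, hence surjective. So $Y\to U$ is proper.

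Thus $X(O)$ is the complement of the closure of the images of $(O\times O)\cap N$ and of $\widetilde X\setminus\operatorname{im}\widetilde O$. These images are constructible, and we conclude by (G2).
\end{proof}

\begin{prop}\label{p:all}
The sheaf $\cC$ has a finite list along $S$.
\end{prop}

\begin{proof}
Normalize a projective closure of $N$ over $X$, and let $T\to X$ be the finite part of its Stein factorization. Replace $X$ by an \'etale neighborhood of the generic point of $S$, and pull back $V$. We can then assume that $T=\bigsqcup_jT_j$, where each $T_j$ has exactly one point over each point of $S$. Let $N_j\subseteq N$ be the corresponding closed subsets. Over a small ball $U$ about a point of $S$, each $T_j$ is connected. So the $(N_j)_U$ are the irreducible components of $N_U$.

For each set $\Xi$ of indices, put
\[
O_\Xi=V\setminus\bigcup_{j\in\Xi}\overline{\pr_1(N_j)}.
\]
Its quotient is a crepant resolution of the Zariski open set $X(O_\Xi)$. We claim that these resolutions form a finite list.

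Let $Y$ be a crepant resolution of a ball $U$ as above, and let $I=V_U\setminus V(Y)$. Since $V(Y)$ is separated, $N_U\subseteq\pr_1^{-1}(I)\cup\pr_2^{-1}(I)$. As $I$ is analytic, each $(N_j)_U$ lies in one of these two sets. Let $\Xi$ consist of the $j$ for which it lies in the first. Then $V(Y)\subseteq(O_\Xi)_U$. For every component of $N_U$, either it or its transpose is indexed by $\Xi$. So $(O_\Xi)_U$ is separated. By Lemma \ref{l:separated}(3) it equals $V(Y)$, and $Y$ is on the list.

Finally, by Lemma \ref{l:separated}(2) and (3), the resolutions given by $\Xi$ and $\Xi'$ agree exactly on the Zariski open set $X(O_\Xi)\cap X(O_{\Xi'})\cap X(O_\Xi\cup O_{\Xi'})$.
\end{proof}

\subsection{The main theorem and its corollary}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:criterion}, \ref{p:proj} and \ref{p:all} give a stratification for each sheaf. Take a common refinement.

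Suppose that $X$ is locally a product along a submanifold $S$. In each product neighborhood, constructibility gives a point of $S$ near which $\cF|_S$ is locally constant. Translations along $S$ are local biholomorphisms of $X$, so they preserve $\cF$. Hence $\cF|_S$ is locally constant everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The set where $\cF$ has empty stalk is closed and is a union of strata, so it is analytic. For the second statement, refine to a Whitney stratification. A constructible sheaf is then a functor on the exit path category \cite[Theorem 1.2]{Tre09}, and its global sections are the limit of this functor. Every object of that category is isomorphic to a basepoint.
\end{proof}

\section{An example along a Whitney stratum}\label{s:ex}

\subsection{Cones over a smooth Fano family}

Take variables $v\in\bC^4$, $y=(p,m)\in\wedge^2\bC^4\oplus\bC$, $w\in\bC^3$ and $t\in\bC$. Put
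\[
\sigma=p_{12}+p_{34},\qquad\alpha=p_{13}+p_{24},\qquad\beta=p_{14}+p_{23}.
\]
Let $\widehat X$ be defined by
\begin{equation}\label{e:hatX}
p\wedge p=0,\qquad v\wedge p=0,\qquad\sigma=tm,\qquad w_0m+w_1\alpha+w_2\beta=0.
\end{equation}
The first two equations define the seven-dimensional affine cone $C$ over $\Gr(2,5)$.

The first three define a subvariety $F\subset\bP^3\times\bP^6\times\bC$. Since the two-form $\sigma$ is nondegenerate, $F$ is the bundle of lines in a rank three vector bundle on $\bP^3\times\bC$ with determinant $\cO(-2)$. So $F$ is smooth over $\bC$, and $\omega_F=\cO(-2,-3)$. This is the known Fano degeneration of the variety of point-line flags in $\bP^3$; see \cite{WW18,Li22}.

All four equations define a divisor $G\subset F\times\bP^2$. On each fiber $F_t$, the scheme $m=\alpha=\beta=0$ is a $\bP^1$-bundle over the smooth conic $p\wedge p=\sigma=\alpha=\beta=0$. So it is smooth of codimension three. It follows that $G\to\bC$ is smooth, with connected six-dimensional fibers. By adjunction, $\omega_G=\cO(-2,-2,-2)$.

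Let $T=\{(c_1,c_2,c_3):c_1c_2c_3=1\}$ act by scaling $v,y,w$, and put $X=\widehat X/\!/T$. The invariants are generated by $t$ and $v\otimes y\otimes w$. So $X$ is the family of affine cones over the $G_t$ in the Segre embedding. Let $S\cong\bC$ be the line of vertices.

The part of $\widehat X$ where $v,y,w\neq0$ is a torus bundle over $G$, smooth of dimension $10$. Each of the sets $v=0$, $y=0$ and $w=0$ has dimension $8$. Since $\widehat X$ is cut out by two equations in the Cohen--Macaulay variety $C\times\bC^5$, it is irreducible and normal. Hence $X$ is normal.

The blow-up $\widetilde X$ of $S$ is the total space of $\cO_G(-1,-1,-1)$. The formula for $\omega_G$ shows that $K_X$ is Cartier and that $K_{\widetilde X/X}=G$. So $X$ is terminal and Gorenstein, with singular locus $S$.

For $\bullet\in\{v,y,w\}$, let $Y_\bullet$ be the quotient, by the free action of $T$, of the part of $\widehat X$ where the \emph{other two} vectors are nonzero. It is the closure of the graph of the rational map from $X$ to the corresponding two projective spaces. So we have projective maps $\widetilde X\to Y_\bullet\to X$. The exceptional locus $\{\bullet=0\}$ of $Y_\bullet\to X$ has codimension two, so this map is crepant.

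\begin{lem}\label{l:models}
\begin{itemize}
\item[(1)] The varieties $Y_y$ and $Y_w$ have singular points over every point of $S$. At each of them the germ is the product of $\bC^3$ with the cone over $\Gr(2,4)$. The preimage in $G$ of the singular locus has codimension two.
\item[(2)] The singular locus of $Y_v$ is a $\bP^1$ over $0\in S$. At each of its points the germ is $C\times\bC$. Its preimage in $G$ has codimension three.
\end{itemize}
\end{lem}

\begin{proof}
(1) Each is a hypersurface in a rank three vector bundle, over $\bP^3\times\bP^2\times\bC$ for $Y_y$ and over $F$ for $Y_w$. Its local equation is $\sum_{j=1}^3a_jb_j=0$, where the $b_j$ are fiber coordinates and the $a_j$ are functions on the base. Its projectivization $G$ is smooth, so the $a_j$ vanish transversally. This gives the local form and the codimension.

For $Y_w$ we saw above that the $a_j$ have common zeros for every $t$. For $Y_y$, choose $c$ such that the two-form $\alpha-c\sigma$ is degenerate. Take $v$ in its kernel and $w=(-ct,1,0)$. The last equation of \eqref{e:hatX} then follows from the others, so this is a common zero.

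(2) Where $p\neq0$, the variable $v$ ranges over a rank two vector bundle. So smoothness at $v=0$ follows from smoothness at $v\neq0$. Where $m\neq0$, we can solve for $t$ and $w_0$, and $\widehat X$ becomes $C\times\bC^\times\times\bC^2$. Its singular locus is $v=p=0$, where $t=w_0=0$. The preimage in $G$ is $\bP^3\times\bP^1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:whitney}: all local crepant resolutions}

\begin{lem}\label{l:grass}
Let $Z$ be the product of $\bC^k$ with the affine cone over $\Gr(2,j)$, where $j\geq4$. No neighborhood of a singular point of $Z$ has a resolution without exceptional divisors.
\end{lem}

\begin{proof}
Let $Y$ be such a resolution. It is an isomorphism over $Z^{\sm}$. Let $\widetilde Z$ be the blow-up of $Z^{\sing}$, with exceptional divisor $E=\Gr(2,j)\times\bC^k$. The vector fields given by $\mathfrak{sl}_j$ and by translations lift to $\widetilde Z$, and they lift to $Y$ by Hartogs' theorem. They are transitive on $E$ and preserve the indeterminacy locus of $\widetilde Z\dashrightarrow Y$. So this locus is empty.

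For $q\in E$, consider the elements of $\mathfrak{sl}_j$ that vanish at the image of $q$ in $Y$. They form a subalgebra containing a maximal parabolic one. Hence the differential of $\Gr(2,j)\to Y$ at $q$ is injective or zero. It is never injective, since $E$ does not map onto a divisor. So all fibers of $Y\to Z$ are points. By normality $Y\to Z$ is an isomorphism, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:whitney}]
Write points of $X\setminus S$ as $(\epsilon x,t)$, where $x$ is a local nonvanishing section of $\cO_G(-1,-1,-1)$. The tangent space there contains $(x,0)$ and $(\epsilon\,\partial x,1)$, where $\partial$ is a local lift of $\partial/\partial t$ to $G$. As $\epsilon\to0$, every limit of tangent spaces therefore contains $(x,0)$ and $(0,1)$. These span a plane containing the corresponding limit of secants to $S$. This is Whitney's condition (b), which proves (1).

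Now let $\rho:Y\to U$ be any crepant resolution, with $U\cap S$ nonempty and connected. We show that $Y$ maps holomorphically to some $Y_\bullet$. Since $X$ is terminal, $\rho$ has no exceptional divisors. So locally on $Y$ we can write $\rho=(v\otimes y\otimes w,t)$ with holomorphic vectors $v,y,w$. Their zero sets $Z_v,Z_y,Z_w\subset Y$ are well defined, of codimension at least two.

Let $Z$ be a component of $Z_\bullet$ of codimension $c\leq4$, and let $\nu$ be the order of vanishing along $Z$. Its center on $\widetilde X$ lies in $G$, say with codimension $b$ in $G$. Computing the log discrepancy of $\nu$ on $Y$ and on $\widetilde X$ gives
\[
c\geq2\nu(G)+b,\qquad\text{where }\nu(G)=\nu(v)+\nu(y)+\nu(w).
\]
If $b=0$, then $\nu=\ord_G$. So $\nu(G)=1$ in all cases. Hence the other two vectors are nonzero at a general point of $Z$, and near that point $Y$ maps holomorphically to $Y_\bullet$.

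If $\bullet$ is $y$ or $w$, then $Z$ is cut out there by the three fiber coordinates, so $c\leq3$ and $b\leq1$. If $\bullet=v$, then $b\leq2$. In each case, Lemma \ref{l:models} shows that a general point of $Z$ maps to a smooth point of $Y_\bullet$. The map is crepant, so it is a local biholomorphism there. Thus $c=2$ and $b=0$, so $Z$ is the center of $\ord_G$ on $Y$. Only one of the three vectors vanishes on this center. Therefore at most one of $Z_v,Z_y,Z_w$ has a component of codimension at most four.

The sets $Z_v$ and $Z_w$ are cut out by four and three equations, so one of them is empty. If $Z_v$ is empty, then $[y]$ is confined to a plane determined by $([v],t)$. If $Z_w$ is empty, then $[y]$ is confined to a quadric threefold determined by $([w],t)$. Either way, four general linear forms in $y$ cut out $Z_y$ locally. So all components of all three sets have codimension at most four. Hence two of the sets are empty, and $Y$ maps to some $Y_\bullet$.

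The map $Y\to(Y_\bullet)_U$ is a resolution without exceptional divisors. By Lemmas \ref{l:models} and \ref{l:grass}, $(Y_\bullet)_U$ is smooth. This forces $\bullet=v$, $0\notin U$, and $Y\cong(Y_v)_U$. Conversely, $Y_v$ is a projective crepant resolution over $X\setminus\{0\}$. This proves (2) and (3).
\end{proof}

\end{document}
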